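\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Punctured-torus bundles]{Conformal rigidity of punctured-torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cuspidal cohomology with coefficients in Minkowski space $\R^{3,1}$ vanishes for every hyperbolic once-punctured torus bundle. The proof expresses the action of the monodromy as a product of nonnegative $2\times 2$ matrices, computed from the dihedral angles of the layered triangulation. It follows that the holonomy is isolated, up to conjugacy, among discrete faithful representations in $SO(4,1)$, and that almost every Dehn filling of the bundle is locally rigid in $SO(4,1)$.
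\end{abstract}

\maketitle

\section{Introduction}

A lattice of $SO(3,1)$ is determined by its isomorphism type, but it may start to move once it is placed in $SO(4,1)$, the conformal group of the $3$-sphere. Bending along a totally geodesic surface \cite{JM} is the basic example. To first order, the new motions are measured by the cohomology of the lattice with coefficients in $\R^{3,1}$. No general vanishing theorem applies to these coefficients, and deciding when the cuspidal part of this cohomology is zero is the \emph{generalized cuspidal cohomology problem} of Bart and Scannell \cite{BS}. This paper solves it for all hyperbolic bundles over the circle whose fiber is a once-punctured torus.

\subsection{The cohomology group}
Let $S=(\R^2\smallsetminus\Z^2)/\Z^2$, and let $\varphi\in SL_2(\Z)$ satisfy $|\tr\varphi|>2$. The mapping torus $M$ of $\varphi:S\to S$ is a hyperbolic manifold $\HH^3/\Gamma$ with one cusp. We regard $\Gamma$ as a subgroup of the identity component $SO^+(3,1)$, acting on
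$$V=\R^{3,1}.$$
Let $F\lhd\Gamma$ be the group of the fiber, and let $K\in F$ represent the loop around the puncture. The cusp subgroup $\Gamma_\infty\simeq\Z^2$ containing $K$ has a basis $(K,t)$, where $t$ projects to a generator of $\Gamma/F$.

\begin{theorem}\label{main}
The space $H^1(\Gamma;V)$ has dimension $1$, and the restriction map $H^1(\Gamma;V)\to H^1(\langle K\rangle;V)$ is injective.
\end{theorem}

A class is \emph{cuspidal} if it is trivial on $\Gamma_\infty$, and \emph{parabolic} if it is trivial on each cyclic subgroup of $\Gamma_\infty$. By Theorem \ref{main}, there are no nonzero classes of either kind. We actually compute the whole characteristic polynomial of the monodromy on $H^1(F;V)$: see Theorem \ref{spectrum}.

\subsection{Rigidity}
The remaining dimension in Theorem \ref{main} does not produce any new discrete groups.

\begin{theorem}\label{isolated}
Every discrete faithful representation $\Gamma\to SO^+(4,1)$ close enough to the inclusion is conjugate to it.
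\end{theorem}

Our second application concerns closed manifolds. A slope $\sigma$ on the cusp torus of $M$ has a Euclidean direction. Write $M(\sigma)$ for the corresponding Dehn filling. A representation is \emph{locally rigid} if all nearby representations, discrete or not, are conjugate to it.

\begin{theorem}\label{fillings}
There are two orthogonal directions in the cusp torus of $M$ with the following property. Given $\eta>0$, for all but finitely many slopes $\sigma$ making an angle at least $\eta$ with both directions, $M(\sigma)$ is hyperbolic and
$$H^1(\pi_1M(\sigma);V)=0 .$$
The holonomy of such an $M(\sigma)$ is locally rigid in $SO(a,b)$ for all $a\geq3$ and $b\geq1$.
\end{theorem}

Since $\eta$ is arbitrary, the conclusion holds for a set of slopes of density $1$, when slopes are ordered by length.

\subsection{Context}
The first closed hyperbolic $3$-manifolds known to be locally rigid in $SO(4,1)$ were found by Kapovich \cite{Ka}, among fillings of two-bridge knots. Scannell \cite{S2} then showed that a one-cusped manifold with no parabolic cohomology in $V$ has infinitely many locally rigid fillings. Francaviglia and Porti \cite{FP} obtained a global rigidity theorem for fillings of two-bridge knots. Vanishing for two-bridge knots comes from the fact that their groups are generated by two parabolic elements, an argument which is not available for a general punctured-torus bundle. Nor does vanishing follow from a lack of surfaces to bend along: Scannell \cite{S1} found a closed non-Haken manifold whose cohomology is nonzero.

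For punctured-torus bundles, the closest earlier work deals with the parallel question in $PGL_4(\R)$, where $V$ is replaced by a $9$-dimensional module. Heusener and Porti \cite{HP} proved rigidity relative to the cusp for infinitely many bundles of tunnel number one. Daly \cite{Da} gave a criterion in terms of twisted Alexander polynomials, which can be checked one bundle at a time. We know of no earlier result covering all monodromies, for either module. The projective question is not settled here.

We describe cohomology classes by weights on the faces of a totally geodesic $2$-complex. This idea goes back to \cite{JM}; branched versions are developed in \cite{BS} and by Monroe \cite{Mo}. Our complex is the $2$-skeleton of the layered triangulation of Floyd and Hatcher \cite{FH}, and the geometric input is that this triangulation is realized by nondegenerate ideal tetrahedra \cite{La,GF}. We parametrize its angles as in \cite{GF} and \cite{G}. The new point is that, for weights which change sign under the elliptic involution of $S$, the equation at each edge expresses one weight as a \emph{positive} combination of later ones. Theorem \ref{fillings} is in the spirit of the filling theorems of \cite{S2,HP}, but the fibration allows a direct proof.

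\section{Strategy}

\subsection{Setup}\label{setup}
The axis of $\varphi$ in the Farey tessellation, oriented from the repelling to the attracting fixed point, crosses a sequence of triangles $(\tau_i)_{i\in\Z}$, with $\varphi(\tau_i)=\tau_{i+m}$ for some $m>0$. Put $e_i=\tau_i\cap\tau_{i+1}$, and name the vertices $p_i,q_i,r_i$ of $\tau_i$ so that
$$e_{i-1}=\{p_i,r_i\},\qquad e_i=\{p_i,q_i\}.$$
We say that $i$ has type $L$ or $R$ according to whether $p_i$ lies to the left or to the right of the axis. Both types occur in each period, since the ends of the axis are irrational. For the same reason, each vertex $x$ of these triangles belongs to $\tau_i$ for a finite range of indices $a\leq i\leq b$. Here $a<b$, and
\begin{equation}\label{life}
x=q_a=p_{a+1}=\dots=p_{b-1}=r_b .
\end{equation}

The three slopes of $\tau_i$ define a decomposition $S_i$ of $S$ into two ideal triangles, which we call a \emph{layer}. One passes from $S_i$ to $S_{i+1}$ by attaching a tetrahedron $\Delta_i$ on top of $S_i$. This tetrahedron lies over a parallelogram whose sides have slopes $p_i,q_i$. Its bottom and top edges are the two diagonals, of slopes $r_i$ and $q_{i+1}$. The union of the $\Delta_i$ is an ideal triangulation of the infinite cyclic cover $M_\infty=\HH^3/F$, with one edge for each vertex $x$ as above. We rely on the following result.

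\begin{theorem}[Lackenby \cite{La}; see also Gu\'eritaud \cite{GF}]\label{geometric}
This triangulation is realized in $M_\infty$, invariantly under $\Gamma/F$, by geodesic ideal tetrahedra with all dihedral angles in $(0,\pi)$.
\end{theorem}

Opposite edges of an ideal tetrahedron have equal dihedral angles. Let $\pi-w_i$ be the angle of $\Delta_i$ at its top and bottom edges, so that $0<w_i<\pi$ and $w_{i+m}=w_i$. The numbers
\begin{equation}\label{AB}
A_i=\frac{\cos\frac{w_i-w_{i-1}}{2}}{\cos\frac{w_{i-1}}{2}},\qquad
B_i=\frac{\cos\frac{w_i}{2}}{\cos\frac{w_{i-1}}{2}}
\end{equation}
are then positive. Define
\begin{equation}\label{matrices}
N_i=\begin{pmatrix}1&A_i\\0&B_i\end{pmatrix}\ \text{ for type $L$},\qquad
N_i=\begin{pmatrix}B_i&0\\A_i&1\end{pmatrix}\ \text{ for type $R$},
\end{equation}
and set $N=N_1N_2\cdots N_m$. Let $\varepsilon=\pm1$ be the sign of $\tr\varphi$.

\begin{theorem}\label{spectrum}
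One has $\tr N>2$, and the characteristic polynomial of $t$ acting on $H^1(F;V)$ is
$$(z-1)^2\,\bigl(z^2-\varepsilon(\tr N)\,z+1\bigr).$$
The second factor is the characteristic polynomial of $t$ on the kernel of the restriction map $H^1(F;V)\to H^1(\langle K\rangle;V)$.
\end{theorem}

For the figure-eight knot complement, $m=2$ and the tetrahedra are regular. Thus $w_i=2\pi/3$, $A_i=2$, $B_i=1$, and the second factor is $z^2-6z+1$.

\subsection{Plan of the paper}
Section \ref{sectionangles} describes the position of the faces around an edge. In Section \ref{sectionbending} we turn weights on the faces into cohomology classes of $F$. In Section \ref{sectiontransfer} we solve the equations that the weights must satisfy, which is where the matrices $N_i$ appear. Theorems \ref{spectrum} and \ref{main} are deduced in Section \ref{sectionmonodromy}. Sections \ref{sectiondiscrete} and \ref{sectionfillings} prove Theorems \ref{isolated} and \ref{fillings}, and Section \ref{sectiongeneral} treats two variants.

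\section{Angles around an edge}\label{sectionangles}

\subsection{The elliptic involution}
The map $-\mathrm{Id}$ of $S$ preserves each layer and exchanges its two triangles. It therefore defines a simplicial involution $\iota$ of $M_\infty$, which acts on the vertices of each $\Delta_i$ by a double transposition. Every double transposition of an ideal tetrahedron is realized by a half-turn. These half-turns agree along the faces, because an isometry between ideal triangles is determined by its effect on vertices. Hence $\iota$ is an orientation-preserving isometry of $M_\infty$.

Let $\xi\in\partial\HH^3$ be the fixed point of $\Gamma_\infty$, and let $\nu\in V$ be a null vector representing $\xi$. Since $\Gamma=F\,\Gamma_\infty$, the vertices of the lifted triangulation of $\HH^3$ form the single orbit $F\xi$. The cusp of $M_\infty$ has as cross-section a flat cylinder $\C/\langle K\rangle$. On this cylinder $\iota$ is a nontrivial involution preserving the orientation and each end, so it is the translation by half the circumference. We can thus lift $\iota$ to a parabolic element $D\in SO^+(3,1)$ with
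\begin{equation}\label{D}
D^2=K,\qquad D\nu=\nu,\qquad DFD^{-1}=F.
\end{equation}

\subsection{Left and right faces}
Let $x$ be an edge of $M_\infty$, contained in the layers $S_a,\dots,S_b$ as in (\ref{life}), and choose an orientation of $x$. In each of these layers there is a triangle $T_i^{\rm left}$ on the left of $x$ and a triangle $T_i^{\rm right}=\iota T_i^{\rm left}$ on the right, for the orientation of $S$. Their cyclic order around $x$ is
$$T_a^{\rm left},\dots,T_b^{\rm left},\,T_b^{\rm right},\dots,T_a^{\rm right}.$$
The sector between the two faces of index $a$ is filled by $\Delta_{a-1}$, and the sector between the two faces of index $b$ by $\Delta_b$. In the plane normal to $x$, measure angles from the bisector of the first sector, positively towards the left.

\begin{lemma}\label{angles}
The faces $T_i^{\rm left}$ and $T_i^{\rm right}$ lie at angles $\theta_i(x)$ and $-\theta_i(x)$, where $0<\theta_i(x)<\pi$. Moreover,
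$$\sin\theta_i(q_i)=\cos\frac{w_{i-1}}2,\quad
\sin\theta_i(r_i)=\cos\frac{w_i}2,\quad
\sin\theta_i(p_i)=\cos\frac{w_i-w_{i-1}}2 .$$
\end{lemma}

\begin{proof}
For $a\leq i<b$, two opposite edges of $\Delta_i$ are identified with $x$. One of them accounts for the sector from $T_i^{\rm left}$ to $T_{i+1}^{\rm left}$, and the other for the sector from $T_i^{\rm right}$ to $T_{i+1}^{\rm right}$. These two sectors have the same angle, which gives the symmetry. By Theorem \ref{geometric},
$$0<\frac{\pi-w_{a-1}}2=\theta_a(x)<\dots<\theta_b(x)=\frac{\pi+w_b}2<\pi .$$
This also proves the first two formulas.

The layer $S_i$ meets the cusp cylinder in a simple essential polygon with six vertices, one for each end of each of its edges. At the two ends of $x$, the angle below the polygon is $2\theta_i(x)$. The total turning of such a polygon is zero by the Gauss--Bonnet formula. So $\theta_i(p_i)+\theta_i(q_i)+\theta_i(r_i)=3\pi/2$, that is, $\theta_i(p_i)=(\pi-w_i+w_{i-1})/2$.
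\end{proof}

\section{Bending along the faces}\label{sectionbending}

Lift the triangulation to the hyperboloid $\HH^3\subset V$. An edge $x$ spans a timelike plane of $V$, whose orthogonal complement $x^\perp$ is its normal plane. Each face $T$ containing $x$ determines a unit vector $d_{T,x}\in x^\perp$, pointing from $x$ into $T$.

\begin{definition}
A \emph{stress} is an $F$-invariant real function $s$ on the faces such that
\begin{equation}\label{balance}
\sum_{T\supset x}s(T)\,d_{T,x}=0\qquad\text{for every edge $x$}.
\end{equation}
It is \emph{odd} if $s(DT)=-s(T)$ for all $T$. Let $\Sigma$ be the vector space of odd stresses.
\end{definition}

Since $t$ normalizes $F$ and commutes with $D$, it acts on $\Sigma$.

Given a stress $s$, consider maps $f$ from the set of tetrahedra of $\HH^3$ to $V$ such that
\begin{equation}\label{jump}
f(\Delta')-f(\Delta)=s(T)\,n
\end{equation}
whenever $\Delta,\Delta'$ share a face $T$, where $n$ is the unit normal of $T$ pointing into $\Delta'$. Along a loop around an edge $x$, the normals $n$ are obtained from the vectors $d_{T,x}$ by one and the same quarter turn of $x^\perp$. By (\ref{balance}), the jumps (\ref{jump}) add up to zero along this loop. As $\HH^3$ is simply connected, such a map $f$ exists, and it is unique up to adding a constant. We call it a \emph{primitive} of $s$.

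An isometry $g$ preserving the triangulation acts on maps by $(gf)(\Delta)=g\,f(g^{-1}\Delta)$. For $g\in F$, both $gf$ and $f$ are primitives of $s$, so
$$c(g)=gf-f$$
is a constant, that is, an element of $V$. The map $c$ is a cocycle. Its class $[s]\in H^1(F;V)$ does not depend on $f$, and the map $s\mapsto[s]$ is linear and commutes with $t$.

\begin{proposition}\label{injective}
The map $s\mapsto[s]$ is injective on $\Sigma$. Its image lies in the kernel of $H^1(F;V)\to H^1(\langle K\rangle;V)$.
\end{proposition}

\begin{proof}
Let $f$ be a primitive of $s\in\Sigma$. Then $Df$ is a primitive of $-s$, so $Df+f$ is constant. The operator $D+1$ is invertible on $V$ because $D$ is unipotent. After adding a constant to $f$, we may therefore assume $Df=-f$. Then $Kf=f$ by (\ref{D}), so $c(K)=0$. This proves the second statement.

Now suppose $[s]=0$, and choose instead an $F$-invariant primitive $f$. Since $D$ normalizes $F$, the constant $Df+f$ belongs to the space $V^F$ of $F$-invariant vectors. This is a proper $\Gamma$-invariant subspace of the irreducible module $V$, so $V^F=0$. Again we find $Df=-f$.

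The normal of a face having $\xi$ as a vertex is orthogonal to $\nu$. By (\ref{jump}), the number $h=\langle f(\Delta),\nu\rangle$ is thus the same for all tetrahedra $\Delta$ with vertex $\xi$. Since $D\nu=\nu$ and $Df=-f$, we have $h=-h$, so $h=0$. All vertices lie in $F\xi$ and $f$ is $F$-invariant. It follows that for every $\Delta$, the vector $f(\Delta)$ is orthogonal to null vectors representing all four vertices of $\Delta$. These vectors span $V$, as $\Delta$ is not flat. Hence $f=0$ and $s=0$.
\end{proof}

\section{Transfer matrices}\label{sectiontransfer}

\subsection{Signs}
Let $\ell:\R^2\to\R$ be a nonzero linear form vanishing on the contracting eigenline of $\varphi$. Represent each rational slope by the primitive integer vector on which $\ell$ is positive. This orients all edges of $M_\infty$. With these representatives,
\begin{equation}\label{sum}
q_i=p_i+r_i .
\end{equation}
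Indeed, the two Farey triangles along $e_{i-1}$ have third vertices of slopes $p_i+r_i$ and $p_i-r_i$. The arc of slopes swept out by positive combinations of $p_i$ and $r_i$ avoids $\ker\ell$. It therefore lies on the side of $e_{i-1}$ away from the repelling fixed point, which is the side of $\tau_i$.

The counterclockwise boundary of one triangle of $S_i$ consists of the vectors $p_i,r_i,-q_i$, in some order. Call this triangle $T_i$; the boundary of $\iota T_i$ consists of the opposite vectors. Thus
\begin{equation}\label{sides}
T_i\text{ lies on the left of $p_i$ and $r_i$, and on the right of $q_i$.}
\end{equation}
An $F$-invariant odd function $s$ on the faces is the same thing as a real sequence $s_i=s(T_i)$, $i\in\Z$.

\begin{lemma}\label{positive}
The sequence $(s_i)$ defines a stress if and only if, for each edge $x=q_a=r_b$,
\begin{equation}\label{recurrence}
s_a\sin\theta_a(x)=\sum_{i=a+1}^{b}s_i\sin\theta_i(x).
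\end{equation}
\end{lemma}

\begin{proof}
Use coordinates on $x^\perp$ in which the direction of angle $\theta$ is $(\cos\theta,\sin\theta)$. The faces $T_i^{\rm left}$ and $T_i^{\rm right}$ have opposite weights. By Lemma \ref{angles}, their joint contribution to (\ref{balance}) is
$$\bigl(0,\ 2s(T_i^{\rm left})\sin\theta_i(x)\bigr).$$
By (\ref{life}) and (\ref{sides}), the weight $s(T_i^{\rm left})$ is $-s_a$ for $i=a$, and $s_i$ for $a<i\leq b$.
\end{proof}

\subsection{The solutions}
For an endpoint $x$ of the Farey edge $e_i$, set
\begin{equation}\label{Y}
Y_i(x)=\sum_{j>i,\ x\in\tau_j}s_j\sin\theta_j(x).
\end{equation}
Let $Y_i\in\R^2$ be the column formed by the values at the left and right ends of $e_i$, in that order.

\begin{proposition}\label{transfer}
The map $s\mapsto(Y_i)_{i\in\Z}$ identifies $\Sigma$ with the space of sequences such that $Y_{i-1}=N_iY_i$ for all $i$. In particular, $\dim\Sigma=2$.
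\end{proposition}

\begin{proof}
Equation (\ref{recurrence}) at the edge $q_i$ reads
\begin{equation}\label{recover}
s_i\sin\theta_i(q_i)=Y_i(q_i).
\end{equation}
By (\ref{life}), the definition (\ref{Y}) is equivalent to the relations
\begin{equation}\label{step}
Y_{i-1}(r_i)=s_i\sin\theta_i(r_i),\qquad Y_{i-1}(p_i)=Y_i(p_i)+s_i\sin\theta_i(p_i).
\end{equation}
So $\Sigma$ is the solution space of (\ref{recover}) and (\ref{step}). Since $\sin\theta_i(q_i)>0$, we can use (\ref{recover}) to eliminate $s_i$. By Lemma \ref{angles} and (\ref{AB}), what remains is
$$Y_{i-1}(r_i)=B_i\,Y_i(q_i),\qquad Y_{i-1}(p_i)=Y_i(p_i)+A_i\,Y_i(q_i).$$
For either type of $i$, this is the relation $Y_{i-1}=N_iY_i$. The $N_i$ are invertible, so $Y_0$ can be chosen freely and determines the solution.
\end{proof}

\begin{lemma}\label{trace}
One has $\det N=1$ and $\tr N>2$.
\end{lemma}

\begin{proof}
The product $\det N=B_1\cdots B_m$ telescopes to $1$, since $w_m=w_0$. Each $N_i$ has nonnegative entries and a positive diagonal. Both types occur among the factors, so all four entries $n_{jk}$ of $N$ are positive. Then $n_{11}n_{22}=1+n_{12}n_{21}>1$, which forces $n_{11}+n_{22}>2$.
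\end{proof}

\section{Action of the monodromy}\label{sectionmonodromy}

We state the next lemma in enough generality to use it again in Section \ref{sectionfillings}.

\begin{lemma}\label{onto}
Let $\Gamma$ act on $V$ through any representation in $SO^+(3,1)$ for which $V^F=0$. Then $\dim H^1(F;V)=4$, and the restriction map
$$H^1(F;V)\longrightarrow H^1(\langle K\rangle;V)=V/(K-1)V$$
is onto and commutes with $t$. Moreover, restriction identifies $H^1(\Gamma;V)$ with the space of $t$-invariant classes in $H^1(F;V)$.
\end{lemma}

\begin{proof}
The group $F$ is free of rank $2$, so its cocycles form a space of dimension $8$. The coboundaries form a space of dimension $4$, as $V^F=0$. Let $\overline S$ be a compact core of $S$. The cokernel of the restriction map embeds in $H^2(\overline S,\partial\overline S;V)$, which is $H_0(F;V)$ by Poincar\'e duality. Since $V$ is self-dual, this last space is dual to $V^F=0$. The map is equivariant because $t$ commutes with $K$. The final statement is the inflation-restriction sequence for $F\lhd\Gamma$, again with $V^F=0$.
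\end{proof}

For the holonomy of $M$, we have $K=\exp(\nu\wedge y)$ and $t=\exp(\nu\wedge y')$ under the identification $\so(3,1)=\Lambda^2V$, where $y,y'$ project to a basis of $\nu^\perp/\R\nu$. The space $(K-1)V$ is spanned by $\nu$ and $y$, so $V/(K-1)V$ is a plane. On this plane $t$ is unipotent. It is not the identity, since $y'$ belongs to $(t-1)V$ but not to $(K-1)V$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
By Lemma \ref{onto}, the kernel of the restriction to $\langle K\rangle$ has dimension $2$. Propositions \ref{injective} and \ref{transfer} therefore give a $t$-equivariant exact sequence
\begin{equation}\label{exact}
0\longrightarrow\Sigma\longrightarrow H^1(F;V)\longrightarrow V/(K-1)V\longrightarrow0 .
\end{equation}
The quotient contributes the factor $(z-1)^2$.

One of $t^{\pm1}$ acts on $M_\infty$ by sending $S_i$ to $S_{i+m}$ through $\varphi$. The form $\ell\circ\varphi$ is a positive multiple of $\varepsilon\ell$. So $\varphi$ sends the vectors $p_i,q_i,r_i$ to $\varepsilon p_{i+m},\varepsilon q_{i+m},\varepsilon r_{i+m}$. As it preserves the orientation of $S$, it sends $T_i$ to $T_{i+m}$ if $\varepsilon=1$, and to $\iota T_{i+m}$ if $\varepsilon=-1$. Its action on $\Sigma$ is thus $(s_i)\mapsto(\varepsilon s_{i-m})$. This replaces $Y_0$ by $\varepsilon Y_{-m}=\varepsilon NY_0$. By Lemma \ref{trace}, both $\varepsilon N$ and its inverse have characteristic polynomial $z^2-\varepsilon(\tr N)z+1$, and $\tr N>2$.
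\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\tr N>2$, the operator $t-1$ is invertible on $\Sigma$. By (\ref{exact}), the $t$-invariant classes of $H^1(F;V)$ map isomorphically onto the $t$-invariant vectors of $V/(K-1)V$. The latter form a line, and the former are $H^1(\Gamma;V)$ by Lemma \ref{onto}.
\end{proof}

\section{Application: discrete groups in dimension four}\label{sectiondiscrete}

We use two classical facts. The first is Garland's rigidity theorem \cite{Ga}: a cocycle $\Gamma\to\so(3,1)$ which is a coboundary on each cyclic parabolic subgroup is a coboundary. The second is a consequence of the implicit function theorem, used by Weil \cite{We}. Suppose that the zero set of a smooth map contains a submanifold, and that at some point of this submanifold its tangent space is the whole kernel of the differential. Then the zero set and the submanifold agree near that point.

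Let $\rho$ be the inclusion of $\Gamma$ in $SO^+(4,1)$. Let $P\subset SO^+(4,1)$ be the stabilizer of $\xi$, and let $U\subset P$ be the group of translations of $\partial\HH^4\smallsetminus\{\xi\}=\R^3$. Their Lie algebras are $\mathfrak g_0\oplus\mathfrak g_1$ and $\mathfrak g_1$, in the usual grading $\so(4,1)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $\mathcal R$ be the set of representations $\Gamma\to SO^+(4,1)$ which send $\Gamma_\infty$ into $U$.

\begin{proposition}\label{orbit}
Every element of $\mathcal R$ close enough to $\rho$ is conjugate to $\rho$ by an element of $P$.
\end{proposition}

\begin{proof}
The set $\mathcal R$ is invariant under conjugation by $P$. It is defined by the relations of $\Gamma$, together with the conditions that $K$ and $t$ map to $U$. The solutions of the linearized equations at $\rho$ are the cocycles $c:\Gamma\to\so(4,1)$ with $c(\Gamma_\infty)\subset\mathfrak g_1$.

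As a $\Gamma$-module, $\so(4,1)=\so(3,1)\oplus V$. Accordingly $\mathfrak g_1=\mathfrak u\oplus\R\nu$, where $\mathfrak u\subset\so(3,1)$ consists of the translations of $\C$. For each $g\neq1$ in $\Gamma_\infty$ we have $\mathfrak u\subset(\Ad g-1)\so(3,1)$. So the first component of $c$ is a coboundary, by Garland's theorem. Since $\nu\in(K-1)V$, the second component is a coboundary by Theorem \ref{main}.

Thus $c(g)=(\Ad g-1)X$ for some $X=X_{-1}+X_0+X_1$. The $\mathfrak g_0$-component of $c(K)$ is $[\log K,X_{-1}]$, and it must vanish. In $\so(4,1)$, nonzero elements of $\mathfrak g_1$ and $\mathfrak g_{-1}$ never commute, so $X_{-1}=0$. Hence $c$ is tangent to the $P$-orbit of $\rho$, and Weil's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Let $\rho_n\to\rho$ be discrete and faithful. We must show that $\rho_n$ is conjugate to $\rho$ for large $n$.

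The discrete abelian group $\rho_n(\Gamma_\infty)$ is not virtually cyclic. By the classification of elementary groups \cite[\S5.5]{Ra}, it fixes a point $\xi_n\in\partial\HH^4$ and acts on the complement $\R^3$ by Euclidean isometries. By Bieberbach's theorem \cite[\S5.4]{Ra}, it preserves an affine plane, on which a subgroup of finite index acts as a lattice of translations. Every element of $\rho_n(\Gamma_\infty)$ commutes with this subgroup, so its linear part is the identity on the direction of the plane. This linear part lies in $SO(3)$, so it is trivial. Therefore $\rho_n(\Gamma_\infty)$ consists of translations.

Any limit point of $(\xi_n)$ is fixed by $K$, so $\xi_n\to\xi$. After conjugating by elements that tend to the identity, we may assume $\xi_n=\xi$. Then $\rho_n\in\mathcal R$, and Proposition \ref{orbit} finishes the proof.
\end{proof}

\section{Application: Dehn fillings}\label{sectionfillings}

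Normalize the cusp so that $K$ and $t$ are the translations of $\C$ by $1$ and $\omega$, with $\im\omega\neq0$. We use Thurston's hyperbolic Dehn filling theorem in the following form (see \cite{NZ}). There is a holomorphic family of representations $\rho_u:\Gamma\to PSL_2(\C)$, defined for $u$ near $0$ in $\C$, such that $\rho_0$ is the holonomy of $M$ and:
\begin{itemize}
\item for $u\neq0$, the elements $\rho_u(K)$ and $\rho_u(t)$ have a common axis, and complex lengths $u$ and $v=\omega u+O(u^2)$;
\item for all but finitely many coprime pairs $(j,k)$, the equation $ju+kv=2\pi\sqrt{-1}$ has a solution $u_{j,k}$, which tends to $0$ as $(j,k)\to\infty$. The corresponding representation factors through the holonomy of a hyperbolic structure on $M(\sigma)$, where $\sigma=K^jt^k$.
\end{itemize}

Write $V_u$ for $V$ with the action of $\rho_u$. For small $u$ we still have $V_u^F=0$. The spaces $H^1(F;V_u)$ are then quotients of $V\oplus V$ by $4$-dimensional subspaces which vary real-analytically, and so does the action of $t$. Let $\chi_u(z)$ be its characteristic polynomial, and consider the real-analytic function
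$$\Phi(u)=\chi_u(1).$$
By Lemma \ref{onto}, $H^1(\Gamma;V_u)=0$ whenever $\Phi(u)\neq0$.

\begin{proposition}\label{hessian}
One has $\Phi(u)=\re(\beta u^2)+O(|u|^3)$, for a complex number $\beta$ with
$$\re\beta=(2-\varepsilon\tr N)(\im\omega)^2\neq0 .$$
\end{proposition}

\begin{proof}
We evaluate $\Phi$ along the two coordinate axes. For small $u\neq0$, split $V$ into the timelike plane spanned by the axis of $\rho_u(K)$ and its spacelike orthogonal complement. On these planes, $\rho_u(t)$ acts by a boost of length $\re v$ and a rotation of angle $\im v$.

If $u$ is real, then $\rho_u(K)$ is a pure translation and $V_u/(K-1)V_u$ is the spacelike plane. By Lemma \ref{onto}, $\chi_u(z)$ is divisible by $z^2-2z\cos(\im v)+1$. If $u$ is imaginary, then $\rho_u(K)$ is a rotation and $V_u/(K-1)V_u$ is the timelike plane. In that case $\chi_u(z)$ is divisible by $z^2-2z\cosh(\re v)+1$.

In both cases the divisor tends to $(z-1)^2$ as $u\to0$. By Theorem \ref{spectrum}, the quotient tends to $z^2-\varepsilon(\tr N)z+1$. Put $\kappa=(2-\varepsilon\tr N)(\im\omega)^2$ and evaluate at $z=1$. For real $h\to0$, we obtain
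$$\Phi(h)=\kappa h^2+o(h^2),\qquad\Phi(h\sqrt{-1})=-\kappa h^2+o(h^2).$$
So $\Phi$ and its differential vanish at $0$, and its quadratic part has trace zero. A quadratic form of trace zero is of the form $\re(\beta u^2)$, and here $\re\beta=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fillings}]
The equation $\re(\beta/\zeta^2)=0$ defines two orthogonal directions for $\zeta\in\C^*$. These are the directions in the statement. The slope $\sigma=K^jt^k$ is represented by the vector $\zeta=j+k\omega$, and
$$u_{j,k}=\frac{2\pi\sqrt{-1}}{\zeta}\,(1+o(1))\qquad\text{as }|\zeta|\to\infty .$$
By Proposition \ref{hessian},
$$\Phi(u_{j,k})=-4\pi^2\re(\beta/\zeta^2)+o(|\zeta|^{-2}).$$
If $\zeta$ makes an angle at least $\eta$ with both directions, then $|\re(\beta/\zeta^2)|\geq|\beta|\,|\zeta|^{-2}\sin2\eta$. So $\Phi(u_{j,k})\neq0$, and hence $H^1(\Gamma;V_{u_{j,k}})=0$, with finitely many exceptions. Since $\Gamma$ maps onto $\pi_1M(\sigma)$, the space $H^1(\pi_1M(\sigma);V)$ embeds in $H^1(\Gamma;V_{u_{j,k}})$. It is therefore zero.

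As a module over $SO^+(3,1)$, the Lie algebra $\so(a,b)$ is the direct sum of $\so(3,1)$, of $a+b-4$ copies of $V$, and of a trivial module. The first summand has no first cohomology, by Calabi--Weil rigidity for closed hyperbolic $3$-manifolds. Neither does the last one once we discard the slope $K$, since $H_1(M;\R)$ is generated by $t$. Thus $H^1(\pi_1M(\sigma);\so(a,b))=0$, which implies local rigidity \cite{We}.
\end{proof}

\begin{remark}
Since $\re\beta\neq0$, the boundary of the fiber is parallel to neither exceptional direction. In particular, the conclusion of Theorem \ref{fillings} holds for all but finitely many of the slopes $K^jt$, that is, of the slopes meeting the fiber once.
\end{remark}

\section{Generalizations}\label{sectiongeneral}

\subsection{Non-orientable bundles}
Let $\Gamma'$ be the group of a hyperbolic punctured-torus bundle whose monodromy has determinant $-1$. Its orientation-preserving subgroup $\Gamma$ is the group of the bundle with the squared monodromy, and has the same fiber. Restriction to a subgroup of finite index is injective on cohomology with coefficients in a real vector space. By Theorem \ref{main}, the map $H^1(\Gamma';V)\to H^1(\langle K\rangle;V)$ is therefore injective as well.

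\subsection{Closed fibered orbifolds}
By the orbifold version of Thurston's theorem, for large $n$ the representation $\rho_u$ with $u=2\pi\sqrt{-1}/n$ is the holonomy of a closed hyperbolic orbifold. This orbifold fibers over the circle with monodromy $\varphi$, and its fiber is a torus with one cone point of order $n$. Proposition \ref{hessian} gives $\Phi(u)\neq0$ for large $n$. As in Section \ref{sectionfillings}, the orbifold group then has no first cohomology in $V$, and it is locally rigid in $SO(4,1)$.

\begin{thebibliography}{MM}

\bibitem[BS]{BS} Anneke Bart, Kevin P. Scannell, \emph{The generalized cuspidal cohomology problem}, Canad. J. Math. {\bf 58} (2006), 673--690.

\bibitem[Da]{Da} Charles Daly, \emph{Projective rigidity of once-punctured torus bundles via the twisted Alexander polynomial}, arXiv:2411.04431, 2024.

\bibitem[FH]{FH} William Floyd, Allen Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. {\bf 13} (1982), 263--282.

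\bibitem[FP]{FP} Stefano Francaviglia, Joan Porti, \emph{Rigidity of representations in $SO(4,1)$ for Dehn fillings on $2$-bridge knots}, Pacific J. Math. {\bf 238} (2008), 249--274.

\bibitem[Ga]{Ga} Howard Garland, \emph{A rigidity theorem for discrete subgroups}, Trans. Amer. Math. Soc. {\bf 129} (1967), 1--25.

\bibitem[Gu]{G} Fran\c{c}ois Gu\'eritaud, \emph{Triangulated cores of punctured-torus groups}, J. Differential Geom. {\bf 81} (2009), 91--142.

\bibitem[GF]{GF} Fran\c{c}ois Gu\'eritaud, with an appendix by David Futer, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, Geom. Topol. {\bf 10} (2006), 1239--1284.

\bibitem[HP]{HP} Michael Heusener, Joan Porti, \emph{Infinitesimal projective rigidity under Dehn filling}, Geom. Topol. {\bf 15} (2011), 2017--2071.

\bibitem[JM]{JM} Dennis Johnson, John J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in \emph{Discrete groups in geometry and analysis}, Progr. Math. {\bf 67}, Birkh\"auser, 1987, 48--106.

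\bibitem[Ka]{Ka} Michael Kapovich, \emph{Deformations of representations of discrete subgroups of $SO(3,1)$}, Math. Ann. {\bf 299} (1994), 341--354.

\bibitem[La]{La} Marc Lackenby, \emph{The canonical decomposition of once-punctured torus bundles}, Comment. Math. Helv. {\bf 78} (2003), 363--384.

\bibitem[Mo]{Mo} Casandra D. Monroe, \emph{Branched bending in finite-volume hyperbolic manifolds}, arXiv:2604.22004, 2026.

\bibitem[NZ]{NZ} Walter D. Neumann, Don Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology {\bf 24} (1985), 307--332.

\bibitem[Ra]{Ra} John G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, Graduate Texts in Math. {\bf 149}, Springer, 1994.

\bibitem[S1]{S1} Kevin P. Scannell, \emph{Infinitesimal deformations of some $SO(3,1)$ lattices}, Pacific J. Math. {\bf 194} (2000), 455--464.

\bibitem[S2]{S2} Kevin P. Scannell, \emph{Local rigidity of hyperbolic $3$-manifolds after Dehn surgery}, Duke Math. J. {\bf 114} (2002), 1--14.

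\bibitem[We]{We} Andr\'e Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. {\bf 80} (1964), 149--157.

\end{thebibliography}
\end{document}
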